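\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Ex}{\mathbb{E}_{K^s}}
\newcommand{\V}{\mathbb{V}_{K^s}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title[Rigidity for the anisotropic Steiner inequality]{A short proof of the rigidity theorem for Steiner's inequality for the anisotropic perimeter}
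\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perugini proved that, under two conditions on the normals to the Steiner symmetral, the anisotropic and the Euclidean Steiner inequalities have the same extremals, so that one is rigid if and only if the other is. We give a short proof of this theorem by applying Jensen's inequality to the distribution of the normals above each point of the hyperplane of symmetry. The proof uses neither barycenter functions nor any earlier result on Steiner symmetrisation. We also recover the geometric form of the two conditions and the description of the extremals by their barycenters. Examples show that the original versions of these last two statements need a correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Steiner symmetrisation does not increase perimeter, and one says that \emph{rigidity} holds when the only sets whose perimeter it preserves are translates of the symmetral. Equality cases were studied by De Giorgi \cite{DG} and by Chleb\'ik, Cianchi and Fusco \cite{CCF}. Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} characterized them through the barycenters of the vertical sections and deduced several rigidity criteria. The anisotropic inequality, with the first results on its equality cases, is due to Cianchi and Fusco (see \cite{CF1,CF2} and the account in \cite[Sections 1.6--1.7]{P1}). Perugini \cite{P1} then found conditions under which the anisotropic rigidity problem reduces to the Euclidean one.

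Our purpose is to give a short proof of that reduction, Theorem \ref{thm:main} below. The only earlier proof we know is the one in \cite{P1}. It computes the anisotropic perimeter of a set between two $GBV$ graphs, characterizes the extremals by their barycenters, and compares the result with the characterization in \cite{CCDM}. We need none of these steps. Above each point $z$ of the horizontal hyperplane we record the normals to a competitor in a probability measure $\pi_z$ on the sphere, whose mean is parallel to the normal to the symmetral. The anisotropic inequality becomes Jensen's inequality for $\pi_z$, and Euclidean equality means that $\pi_z$ is a Dirac mass. Perugini's conditions say that the mean points in an extreme direction, and then equality in Jensen's inequality forces a Dirac mass.

Several ingredients are known. The projection identity \eqref{eq:proj} for $\psi=1$ and the use of convexity along vertical sections go back to \cite{DG,CCF}. The closest argument to ours is in Perugini's later paper \cite{P2}, on the \emph{Euclidean} perimeter. Following \cite[Section 4.1.5]{GMS}, it uses a vector measure like our $\mu$ in \eqref{eq:mu} and characterizes the extremals by their normals. Disintegration over the sphere is the usual tool in the proof of Reshetnyak's theorems \cite[Theorems 2.38, 2.39]{AFP}. The link between Perugini's conditions and extreme points is from \cite[Proposition 7.1]{P1}; we reprove it.

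Sections \ref{sec:gmt} and \ref{sec:phi} collect standard facts and two lemmas on the surface tension. Section \ref{sec:formula} constructs $\pi_z$, and Section \ref{sec:rig} proves the main theorem and its geometric form. The last two sections are not needed for these results. Section \ref{sec:bary} treats barycenters, and Section \ref{sec:ex} contains two counterexamples. Statements of \cite{P1} are quoted from its arXiv version.

\subsection{Steiner's inequality}
Let $n\ge2$. We write $x=(\p x,\q x)=(z,t)\in\R^{n-1}\times\R$ and denote Lebesgue measure on $\R^{n-1}$ by $\Le$. Throughout,
\begin{equation}\label{eq:v}
v\in BV(\R^{n-1};[0,\infty)),\qquad 0<\Le(\{v>0\})<\infty .
\end{equation}
A set $E\subset\R^n$ is \emph{$v$-distributed} if its section $E_z=\{t:(z,t)\in E\}$ has length $v(z)$ for $\Le$-a.e.\ $z$. Its Steiner symmetral is $F[v]=\{(z,t):|t|<v(z)/2\}$. We write $\partial^*E$, $\nu^E$ and $P(E)$ for the reduced boundary, outer normal and perimeter. Steiner's inequality states that $P(E)\ge P(F[v])$, and $\M(v)$ denotes the family of $v$-distributed sets attaining equality. We say that (RS) holds if every set in $\M(v)$ is, up to a null set, a vertical translate of $F[v]$.

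\subsection{Anisotropic perimeter}
Throughout, $K\subset\R^n$ is open, bounded and convex, with $0\in K$, and $K^s$ is its Steiner symmetral. The surface tension
\[
\phi(y)=\sup\{y\cdot a:a\in K^s\}
\]
is convex, positively $1$-homogeneous, positive for $y\neq0$, and even in $\q y$. We set
\[
P_{K^s}(E;A)=\int_{A\cap\partial^*E}\phi(\nu^E)\,d\h^{n-1},\qquad P_{K^s}(E)=P_{K^s}(E;\R^n).
\]
We define $\M_{K^s}(v)$ and (RAS) like $\M(v)$ and (RS), with $P_{K^s}$ in place of $P$. For an $\R^n$-valued measure $\kappa=f\lambda$, with $\lambda\ge0$, let $|\kappa|_\phi=\phi(f)\lambda$. By homogeneity this does not depend on the choice of $\lambda$.

For $a\in\partial K^s$ consider the convex cone
\[
C^*(a)=\{y\in\R^n:y\cdot a=\phi(y)\}.
\]
This is the cone $C^*_{K^s}(a)$ of \cite{P1}, generated by the subdifferential at $a$ of the gauge of $K^s$. Indeed, that subdifferential is $\{y:\phi(y)\le1=y\cdot a\}$ \cite[Corollary 23.5.3]{R}.

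\subsection{Statement of the main results}
Let $v^\wedge$ and $v^\vee$ be the approximate lower and upper limits of $v$, and let $D^cv$ be the Cantor part of $Dv$. Define $\gamma$ and $h$ by
\[
\gamma=|(D^cv/2,0)|_\phi,\qquad -D^cv/2=h\,\gamma .
\]
Consider the following property of a vector $w\ne0$:
\begin{equation}\tag{R}\label{R}
a\in\partial K^s,\quad y\in\R^n,\quad w+y,\ w-y\in C^*(a)\qquad\Longrightarrow\qquad y\in[-1,1]\,w .
\end{equation}
The conditions of \cite{P1} are:
\begin{itemize}
\item[\textbf{R1}:] $(-\frac12\nabla v(z),1)$ satisfies \eqref{R} for $\Le$-a.e.\ $z\in\{v>0\}$;
\item[\textbf{R2}:] $(h(z),0)$ satisfies \eqref{R} for $|D^cv|$-a.e.\ $z\in\{v^\wedge>0\}$.
\end{itemize}
The exceptional sets do not depend on $y$. This is how the conditions are used in \cite{P1}, where $y$ varies with $z$. The main result is \cite[Theorem 1.10]{P1}.

\begin{theorem}\label{thm:main}
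If \textbf{R1} and \textbf{R2} hold, then $\M_{K^s}(v)=\M(v)$. In particular, \textup{(RS)} and \textup{(RAS)} are equivalent.
\end{theorem}

To express the hypotheses geometrically, set
\[
\V=\{\nu^{K^s}(a):a\in\partial^*K^s\},\qquad
\Ex=\{\omega\in\Sp:\omega/\phi(\omega)\text{ is an extreme point of }\{\phi\le1\}\}.
\]
Pointwise values of $v$ are understood as approximate limits.

\begin{proposition}\label{prop:geo}
Conditions \textbf{R1} and \textbf{R2} both hold if and only if there is a set $S$ with $\Le(S)=|D^cv|(S)=0$ such that
\begin{equation}\label{eq:normals}
\nu^{F[v]}\big(z,\tfrac12v(z)\big)\in\Ex\qquad\text{for every }z\in\{v^\wedge>0\}\setminus S .
\end{equation}
This is the case if all the normals to $\partial^*F[v]$ lie in $\Ex$. Moreover, $\V\subset\Ex\subset\overline{\V}$.
\end{proposition}

Thus $\Ex=\overline{\V}$ exactly when $\Ex$ is closed. This happens if $n=2$, since the extreme points of a planar convex body form a closed set. It also happens if $K^s$ is a polytope, when $\V$ is finite, and if $\partial K^s$ is $C^1$, when $\V=\Sp$. We therefore obtain the following.

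\begin{corollary}\label{cor:geo}
We have $\M_{K^s}(v)=\M(v)$, and \textup{(RS)} is equivalent to \textup{(RAS)}, in each of these cases:
\begin{itemize}
\item[a)] \eqref{eq:normals} holds, for instance because all the normals to $\partial^*F[v]$ lie in $\V$;
\item[b)] \eqref{eq:normals} holds with $\overline{\V}$ in place of $\Ex$, and $\Ex$ is closed;
\item[c)] $K^s$ has $C^1$ boundary.
\end{itemize}
\end{corollary}

Case c) is \cite[Corollary 1.18]{P1}. In \cite[Propositions 1.13, 1.16 and Corollary 1.17]{P1} the set $\overline{\V}$ is used in place of $\Ex$, with no closedness assumption. \emph{In that form the three statements are false}; see Example \ref{ex:closure}, where $n=3$. Proposition \ref{prop:geo} and Corollary \ref{cor:geo} are the corrected versions.

Finally we turn to barycenters. Suppose that $E$ is $v$-distributed, has finite perimeter, and satisfies
\begin{itemize}
\item[i)] $E_z$ is equivalent to a segment for $\Le$-a.e.\ $z$.
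\end{itemize}
Let $b(z)$ be the midpoint of $E_z$, with $b=0$ on $\{v=0\}$. Put $b_\delta=1_{\{v>\delta\}}b$ and $\tau_M(s)=\max\{-M,\min\{M,s\}\}$. By \cite[Theorem 1.7]{CCDM}, $b$ is approximately differentiable a.e., and $\tau_Mb_\delta\in BV_{\rm loc}$ for every $M>0$ whenever $\{v>\delta\}$ has finite perimeter. So the following conditions make sense. Here $[f]=f^\vee-f^\wedge$, and $A^{(1)}$ is the set of points of density one of $A$.
\begin{itemize}
\item[ii)] For $\Le$-a.e.\ $z\in\{v>0\}$, the segment with endpoints $(-\frac12\nabla v(z)\pm\nabla b(z),1)$ lies in some cone $C^*(a)$.
\item[iii)] $2[b]\le[v]$ holds $\h^{n-2}$-a.e.\ on $\{v^\wedge>0\}$.
\item[iv)] There is a Borel map $g:\R^{n-1}\to\R^{n-1}$ such that, for every $M>0$ and a.e.\ $\delta>0$,
\[
D^c(\tau_Mb_\delta)=g\,\gamma\mres\big(\{v>\delta\}^{(1)}\cap\{|b|<M\}^{(1)}\big),
\]
and, for $|D^cv|$-a.e.\ $z\in\{v^\wedge>0\}$, the segment with endpoints $(h(z)\pm g(z),0)$ lies in some cone $C^*(a)$.
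\end{itemize}

\begin{theorem}\label{thm:bary}
Let $E$ be a $v$-distributed set of finite perimeter.
\begin{itemize}
\item[a)] If \textup{i)} holds, then $E\in\M_{K^s}(v)$ if and only if \textup{ii)}, \textup{iii)} and \textup{iv)} hold.
\item[b)] Suppose that, for $\Le$-a.e.\ $z\in\{v>0\}$, we have $\phi(-\frac12\nabla v(z),s)>\phi(-\frac12\nabla v(z),1)$ for all $s>1$. (This follows from \textbf{R1}.) Then $E\in\M_{K^s}(v)$ implies \textup{i)}.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.8]{P1}, except that i) is claimed there to be necessary without the hypothesis in b). Example \ref{ex:two} shows that this is false. A characterization of $\M_{K^s}(v)$ valid in all cases is given in Corollary \ref{cor:equality}.

\section{Basic notions of Geometric Measure Theory}\label{sec:gmt}

Let $E$ be a $v$-distributed set of finite perimeter and write $\nu=\nu^E$. A property holds \emph{over} $G\subset\R^{n-1}$ if it holds $\h^{n-1}$-a.e.\ on $\partial^*E\cap(G\times\R)$. The letter $G$ always denotes a Borel set.

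\subsection{Projections of the normal}
Let $\psi:\R\to\R$ be continuous, with $\psi(\q x)$ integrable on $E$ and on $\partial^*E$. Then $w_\psi(z)=\int_{E_z}\psi\,dt$ belongs to $BV(\R^{n-1})$, and
\begin{equation}\label{eq:proj}
Dw_\psi(G)=-\int_{\partial^*E\cap(G\times\R)}\psi(\q x)\,\p\nu\,d\h^{n-1}.
\end{equation}
For $\psi\in C^1_c(\R)$ this is the Gauss--Green formula tested with $f(z)\psi(t)$, $f\in C^1_c(\R^{n-1})$. The general case follows by dominated convergence. Note that $w_1=v$.

Let $N(z)$ be the perimeter of $E_z$ in $\R$. The slicing theorem for $BV$ functions \cite[Section 3.11]{AFP} gives
\begin{equation}\label{eq:slice}
\int_{\partial^*E\cap(G\times\R)}|\q\nu|\,d\h^{n-1}=\int_GN\,d\Le .
\end{equation}
Almost everywhere, $N=0$ on $\{v=0\}$ and $2\le N<\infty$ on $\{v>0\}$, with $N=2$ exactly when $E_z$ is equivalent to a segment.

\subsection{Functions of bounded variation}
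We use the following facts about $f\in BV_{\rm loc}(\R^{n-1})$; see \cite[Sections 3.7--3.9]{AFP} and \cite[4.5.9(3)]{F}. The set $S_f=\{f^\wedge<f^\vee\}$ is countably $\h^{n-2}$-rectifiable, and $\h^{n-2}(\{|f|^\vee=\infty\})=0$. Off $S_f$ we write $\tilde f$ for the approximate limit. We have
\[
Df=\widetilde Df+[f]\,\nu_f\,\h^{n-2}\mres S_f,\qquad \widetilde Df=\nabla f\,\Le+D^cf .
\]
The diffuse part $\widetilde Df$ vanishes on $\h^{n-2}$-$\sigma$-finite sets and on each level set $\{\tilde f=c\}$. In particular, $\nabla v=0$ a.e.\ on $\{v=0\}$ and $|D^cv|(\{v^\wedge=0\})=0$. It also follows that derivatives are \emph{local}: if $f_1=f_2$ a.e.\ on $A$, then $Df_1=Df_2$ on $A^{(1)}$. On a countably $\h^{n-2}$-rectifiable set oriented by a unit normal $e$, the function $f$ has one-sided traces $f^\pm$ at $\h^{n-2}$-a.e.\ point, and $Df=(f^+-f^-)\,e\,\h^{n-2}$ there.

Up to an $\h^{n-1}$-null set, $S_v\times\R$ is covered by countably many vertical $C^1$ hypersurfaces. Two rectifiable sets have the same tangent plane a.e.\ on their intersection \cite[Proposition 10.5]{M}. Hence
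\begin{equation}\label{eq:vert}
\nu(x)=\pm(\nu_v(\p x),0)\qquad\text{over }S_v .
\end{equation}

\section{Properties of the surface tension}\label{sec:phi}

Call a pair $y_1,y_2\in\R^n$ \emph{additive} if $\phi(y_1+y_2)=\phi(y_1)+\phi(y_2)$. Two nonzero vectors with opposite directions are never additive, because then $\phi(y_1+y_2)\le\max\{\phi(y_1),\phi(y_2)\}$.

\begin{lemma}\label{lem:convex}
A pair is additive if and only if it lies in some cone $C^*(a)$. For $w\neq0$ the following are equivalent:
\begin{itemize}
\item[a)] $w$ satisfies \eqref{R};
\item[b)] every additive pair with sum $w$ lies in $[0,1]\,w$;
\item[c)] $w/|w|\in\Ex$.
\end{itemize}
\end{lemma}

\begin{proof}
If $y_1,y_2\in C^*(a)$, then $\phi(y_1)+\phi(y_2)=(y_1+y_2)\cdot a\le\phi(y_1+y_2)$, so the pair is additive. Conversely, given an additive pair, choose $a$ with $y_1+y_2\in C^*(a)$. The inequalities $y_i\cdot a\le\phi(y_i)$ add up to an equality, so $y_1,y_2\in C^*(a)$. Taking $y_{1,2}=(w\pm y)/2$ now shows that a) and b) are equivalent.

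Normalize $\phi(w)=1$. If $y_1,y_2\ne0$ are additive with sum $w$, then $w$ is a proper convex combination of the points $y_i/\phi(y_i)$. Thus c) implies b). If $w=(w_1+w_2)/2$ with $\phi(w_i)\le1$, then $\phi(w_i)=1$ and the pair $w_1/2,w_2/2$ is additive. So b) gives $w_1=w_2=w$, which is c).
\end{proof}

\begin{lemma}\label{lem:jensen}
Let $\pi$ be a probability measure on $\Sp$ with mean $m$, and suppose that $\int\phi\,d\pi=\phi(m)$. Then $m\ne0$. If $m/|m|\in\Ex$, or if $\pi$ is concentrated on two antipodal points, then $\pi$ is a Dirac mass.
\end{lemma}

\begin{proof}
We have $m\neq0$ because $\phi>0$ on $\Sp$. For a Borel set $A\subset\Sp$ put $m_A=\int_A\omega\,d\pi(\omega)$. By subadditivity and Jensen's inequality,
\[
\phi(m)\le\phi(m_A)+\phi(m_{\Sp\setminus A})\le\int\phi\,d\pi=\phi(m),
\]
so $m_A$ and $m_{\Sp\setminus A}$ are additive. If $m/|m|\in\Ex$, Lemma \ref{lem:convex} gives $m_A\in[0,1]\,m$ for every $A$. Hence $\pi$-a.e.\ $\omega$ is a nonnegative multiple of $m$, that is, $\omega=m/|m|$. If $\pi$ is concentrated on $\{e,-e\}$, take $A=\{e\}$. Since opposite nonzero vectors are not additive, one of the two points has no mass.
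\end{proof}

\section{A formula for the anisotropic perimeter}\label{sec:formula}

Define a finite $\R^n$-valued measure on $\R^{n-1}$, and its direction, by
\begin{equation}\label{eq:mu}
\mu=\big(-Dv,\;2\,\Le\mres\{v>0\}\big),\qquad \sigma=\frac{d\mu}{d|\mu|}.
\end{equation}

\begin{proposition}\label{prop:pi}
Let $E$ be a $v$-distributed set of finite perimeter, and let $\lambda(G)=P(E;G\times\R)$. There is a measurable family of probability measures $\pi_z$ on $\Sp$, independent of $K$, whose means $m(z)$ satisfy $m\lambda=\mu$, and such that
\begin{equation}\label{eq:pi}
\int_{\partial^*E}f(\p x,\nu^E(x))\,d\h^{n-1}(x)=\int_{\R^{n-1}}\int_{\Sp}f(z,\omega)\,d\pi_z(\omega)\,d\lambda(z)
\end{equation}
for every bounded Borel function $f(z,\omega)$ that is even in $\q\omega$.
\end{proposition}

\begin{proof}
We turn each normal upwards or downwards, with weights chosen to give the right vertical mean. Since $N\ge2$ a.e.\ on $\{v>0\}$, there is a Borel function $\theta:\R^{n-1}\to[0,1]$ with $\theta N=2\cdot1_{\{v>0\}}$ a.e. Put $\nu_\pm=(\p\nu,\pm|\q\nu|)$ and define a finite measure $\Lambda$ on $\R^{n-1}\times\Sp$ by
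\[
\int f\,d\Lambda=\sum_\pm\int_{\partial^*E}\frac{1\pm\theta(\p x)}2\,f(\p x,\nu_\pm(x))\,d\h^{n-1}(x).
\]
Its first marginal is $\lambda$. The disintegration theorem \cite[Theorem 2.28]{AFP} gives probability measures $\pi_z$ with $d\Lambda=d\pi_z(\omega)\,d\lambda(z)$, and \eqref{eq:pi} is immediate. By \eqref{eq:proj} with $\psi=1$ and by \eqref{eq:slice},
\[
\int_Gm\,d\lambda=\int_{\partial^*E\cap(G\times\R)}\big(\p\nu,\,\theta(\p x)|\q\nu|\big)\,d\h^{n-1}
=\Big(-Dv(G),\int_G\theta N\,d\Le\Big)=\mu(G).\qedhere
\]
\end{proof}

The next bound is well known. We include a proof because it is all we need to know about $F[v]$.

\begin{lemma}\label{lem:upper}
$P(F[v])\le|\mu|(\R^{n-1})$.
\end{lemma}

\begin{proof}
Let $v_\varepsilon$ and $\chi_\varepsilon$ be standard mollifications of $v$ and $\chi=1_{\{v>0\}}$. Given $T\in C^1_c(\R^n;\R^n)$ with $|T|\le1$, put $T_\pm(z)=T(z,\pm v_\varepsilon(z)/2)$. Integration by parts gives
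\begin{align*}
\int_{F[v_\varepsilon]}\operatorname{div}T\,dx
&=\sum_\pm\int T_\pm\cdot\big(-\tfrac12\nabla v_\varepsilon,\pm\chi_\varepsilon\big)\,d\Le+\int(1-\chi_\varepsilon)(\q T_+-\q T_-)\,d\Le\\
&\le\int|(-\nabla v_\varepsilon,2\chi_\varepsilon)|\,d\Le+\|\nabla T\|_\infty\int(1-\chi_\varepsilon)v_\varepsilon\,d\Le .
\end{align*}
The first term is at most $|\mu|(\R^{n-1})$, because $(-\nabla v_\varepsilon,2\chi_\varepsilon)$ is the mollification of $\mu$. The last integral tends to $\int(1-\chi)v\,d\Le=0$, and $F[v_\varepsilon]\to F[v]$ in $L^1$. Let $\varepsilon\to0$ and take the supremum over $T$.
\end{proof}

\begin{corollary}\label{cor:equality}
For $E$ as in Proposition \ref{prop:pi} and every Borel set $G$,
\begin{equation}\label{eq:AS}
P_{K^s}(E;G\times\R)\ge|\mu|_\phi(G)=P_{K^s}(F[v];G\times\R).
\end{equation}
Equality holds if and only if $\int\phi\,d\pi_z=\phi(m(z))$ for $\lambda$-a.e.\ $z\in G$. For the Euclidean perimeter, equality holds if and only if $\pi_z$ is a Dirac mass for $\lambda$-a.e.\ $z\in G$.
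\end{corollary}

\begin{proof}
By \eqref{eq:pi}, Jensen's inequality and $m\lambda=\mu$,
\begin{equation}\label{eq:chain}
P_{K^s}(E;G\times\R)=\int_G\int_{\Sp}\phi\,d\pi_z\,d\lambda(z)\ge\int_G\phi(m)\,d\lambda=|\mu|_\phi(G).
\end{equation}
For the Euclidean norm the pointwise inequality is $1\ge|m(z)|$, with equality exactly when $\pi_z$ is a Dirac mass. For $E=F[v]$, Lemma \ref{lem:upper} gives $\lambda(\R^{n-1})\le\int|m|\,d\lambda$. So in this case $\pi_z$ is a Dirac mass $\lambda$-a.e., and \eqref{eq:chain} is an equality for every $\phi$ and $G$. All the assertions follow.
\end{proof}

\section{Rigidity of Steiner's inequality for the anisotropic perimeter}\label{sec:rig}

Outside $S_v$, the measure $\mu$ is the sum of the mutually singular measures $(-\nabla v,2)\,\Le\mres\{v>0\}$ and $(-D^cv,0)=2(h,0)\gamma$. The second is concentrated on $\{v^\wedge>0\}$. By Lemma \ref{lem:convex}, therefore,
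\begin{equation}\label{eq:sigma}
\textbf{R1}\text{ and }\textbf{R2}\qquad\Longleftrightarrow\qquad\sigma\in\Ex\quad|\mu|\text{-a.e.\ outside }S_v .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A Dirac mass gives equality in Jensen's inequality, so $\M(v)\subset\M_{K^s}(v)$ by Corollary \ref{cor:equality}.

Let $E\in\M_{K^s}(v)$. Then $\int\phi\,d\pi_z=\phi(m(z))$ for $\lambda$-a.e.\ $z$, and in particular $m\ne0$ $\lambda$-a.e. Since $m\lambda=\mu$, the measures $\lambda$ and $|\mu|$ have the same null sets, and $m/|m|=\sigma$ a.e. For $\lambda$-a.e.\ $z\notin S_v$ we thus have $m(z)/|m(z)|\in\Ex$, by \eqref{eq:sigma}. For $\lambda$-a.e.\ $z\in S_v$, the measure $\pi_z$ is concentrated on $\pm(\nu_v(z),0)$, by \eqref{eq:vert} and \eqref{eq:pi}. In both cases Lemma \ref{lem:jensen} shows that $\pi_z$ is a Dirac mass. Hence $E\in\M(v)$ by Corollary \ref{cor:equality}.
\end{proof}

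\begin{proof}[Proof of Proposition \ref{prop:geo}]
For $E=F[v]$ we found that $\lambda=|\mu|$ and $\pi_z=\delta_{\sigma(z)}$. Since $\q\sigma\ge0$, \eqref{eq:pi} gives
\begin{equation}\label{eq:fold}
\big(\p\nu^{F[v]}(x),|\q\nu^{F[v]}(x)|\big)=\sigma(\p x)\qquad\text{for $\h^{n-1}$-a.e.\ }x\in\partial^*F[v].
\end{equation}
For $|\mu|$-a.e.\ $z\notin S_v$ we have $0<v^\wedge(z)=v^\vee(z)<\infty$. For such $z$, the set $F[v]$ has density $1$ at $(z,t)$ if $|t|<v(z)/2$, and density $0$ if $|t|>v(z)/2$. So only the mirror points $(z,\pm v(z)/2)$ can lie in $\partial^*F[v]$. As $|\mu|=P(F[v];\cdot\times\R)$, for $|\mu|$-a.e.\ $z\notin S_v$ they do lie in $\partial^*F[v]$ and satisfy \eqref{eq:fold}. The set $\Ex$ is invariant under reflection in $\{\q x=0\}$. The set $S_v$ is null for $\Le$ and $|D^cv|$, and a subset of $\{v^\wedge>0\}\setminus S_v$ is $|\mu|$-null exactly when it is null for both. The first two assertions now follow from \eqref{eq:sigma}.

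A point $a\in\partial K^s$ lies in $\partial^*K^s$ if and only if $C^*(a)$ is a half-line, which is then spanned by $\nu^{K^s}(a)$. Indeed, if the supporting hyperplane at $a$ is unique, the normals at nearby points converge to its normal. Conversely, the blow-up at $a\in\partial^*K^s$ is a half-space contained in every supporting half-space. The proper exposed faces of $\{\phi\le1\}$ are the sets $C^*(a)\cap\{\phi=1\}$. Hence $\V$ is the set of directions of its exposed points, as observed in \cite[Lemma 7.2, Step 1]{P1}. Exposed points are extreme, and every extreme point is a limit of exposed points by Straszewicz's theorem \cite[Theorem 18.6]{R}. This gives $\V\subset\Ex\subset\overline{\V}$.
\end{proof}

\section{Characterization of equality cases by barycenters}\label{sec:bary}

\begin{proof}[Proof of Theorem \ref{thm:bary}, part b)]
The function $s\mapsto\phi(\xi,s)$ is even and convex, hence nondecreasing on $[0,\infty)$. If $\phi(\xi,s)=\phi(\xi,1)$ for some $s>1$, it is constant on $[-s,s]$, and the direction of $(\xi,1)$ is not in $\Ex$. So \textbf{R1} implies the hypothesis of b).

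Put $c(z)=\int|\q\omega|\,d\pi_z$. Then $c\lambda=N\Le$ by \eqref{eq:slice} and \eqref{eq:pi}. By Jensen's inequality and monotonicity, $\int\phi\,d\pi_z\ge\phi(\p m,c)\ge\phi(m)$. If $E\in\M_{K^s}(v)$, these are equalities $\lambda$-a.e. Multiplying by $\lambda$ and taking densities with respect to $\Le$, we get $\phi(-\nabla v,N)=\phi(-\nabla v,2)$ a.e.\ on $\{v>0\}$. Hence $N=2$ a.e.\ on this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bary}, part a)]
We use the sets $\Sigma_k$ below to localize, as in \cite{CCDM}, and read the perimeter off \eqref{eq:proj}.

\smallskip\noindent\textbf{Step 1.} \emph{Equality holds in \eqref{eq:AS} for $G=Z:=\{v^\wedge=0\}$} (compare \cite[Proposition 3.8]{CCDM}).
By \eqref{eq:slice}, $\q\nu=0$ over $Z$. If $0\le\psi\in C_c(\R)$, then $0\le w_\psi\le v\max\psi$. Thus $Dw_\psi$ vanishes on $\{v^\vee=0\}$. On $Z\cap S_v$ the trace of $w_\psi$ from the side $-\nu_v$ is zero, so there $Dw_\psi$ is a nonnegative multiple of $\nu_v\h^{n-2}$. Since $\psi$ and $G$ are arbitrary in \eqref{eq:proj}, we get $\p\nu=0$ over $\{v^\vee=0\}$ and $\p\nu\cdot\nu_v\le0$ over $Z\cap S_v$. It follows that $\lambda(\{v^\vee=0\})=0$ and, by \eqref{eq:vert}, that $\nu=-(\nu_v,0)$ over $Z\cap S_v$. So $\pi_z$ is a Dirac mass for $\lambda$-a.e.\ $z\in Z$.

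\smallskip\noindent\textbf{Step 2.} \emph{Localization.}
By the coarea formula we can choose $\delta_k\downarrow0$ and $L_k,M_k\uparrow\infty$ so that $\{v>\delta_k\}$ and
\[
\Sigma_k=\{\delta_k<v<L_k\}\cap\{|b|<M_k\}\cap\{|z|<k\}
\]
have finite perimeter. Then $1_{\Sigma_k}v$ and $1_{\Sigma_k}b$ are bounded $BV$ functions. The sets $U_k=\Sigma_k^{(1)}$ are contained in $\{v^\wedge>0\}$, and we claim that they cover it up to an $\h^{n-2}$-null set.

Since $E$ has finite volume and perimeter, \eqref{eq:proj} applies to some even $\psi\ge1$ that is nondecreasing on $[0,\infty)$ and tends to infinity. We have $w_\psi\ge v$. Also $w_\psi\ge\frac12v\,\psi(b)$, because at least half of $E_z$ lies in $\{|t|\ge|b(z)|\}$. So $v$ and $|b|$ are bounded on each set $\{v>\delta\}\cap\{w_\psi<C\}$. Every point with $v^\wedge>0$ and $w_\psi^\vee<\infty$ is a point of density one of such a set, and hence lies in some $U_k$. As $w_\psi\in BV$, the claim follows.

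Cylinders over $\h^{n-2}$-null sets carry no perimeter. By Step 1, $E\in\M_{K^s}(v)$ if and only if equality holds in \eqref{eq:AS} for every $G=U_k$.

\smallskip\noindent\textbf{Step 3.} \emph{The perimeter over $U_k$.}
Put $u_1=1_{\Sigma_k}(b-v/2)$ and $u_2=1_{\Sigma_k}(b+v/2)$. Orient $J=U_k\cap(S_{u_1}\cup S_{u_2})$ by a unit normal $e$, and consider the intervals $I^\pm=(u_1^\pm,u_2^\pm)$ formed by the traces. If $\psi\in C_c(\R)$ has primitive $\Psi$, then $w_\psi=\Psi(u_2)-\Psi(u_1)$ a.e.\ on $\Sigma_k$. Locality and the chain rule \cite[Theorem 3.96]{AFP} give, on $U_k$,
\[
Dw_\psi=\psi(\tilde u_2)\widetilde Du_2-\psi(\tilde u_1)\widetilde Du_1+\Big(\int_{I^+}\psi\,dt-\int_{I^-}\psi\,dt\Big)e\,\h^{n-2}\mres J .
\]
By \eqref{eq:proj}, this determines the horizontal part of $\nu\,\h^{n-1}\mres\partial^*E$ on $U_k\times\R$. The vertical part is given by Fubini's theorem. We find that on $U_k\times\R$ this measure is the sum of
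\begin{itemize}
\item the image of $(-\widetilde Du_2,\Le)$ under $z\mapsto(z,\tilde u_2(z))$;
\item the image of $(\widetilde Du_1,-\Le)$ under $z\mapsto(z,\tilde u_1(z))$;
\item the measure $(1_{I^-}-1_{I^+})(t)\,(e,0)\,dt\,d\h^{n-2}(z)$ on $J\times\R$.
\end{itemize}
These are mutually singular, since the first two do not charge $J\times\R$ and $\tilde u_2-\tilde u_1\ge\delta_k$ on $U_k\setminus J$. Write $\tilde\mu=(-\widetilde Dv,2\Le)$ and $\beta=(\widetilde D(1_{\Sigma_k}b),0)$. As $\phi$ is even in the last variable,
\begin{align*}
P_{K^s}(E;U_k\times\R)&=\big|\tfrac12\tilde\mu-\beta\big|_\phi(U_k)+\big|\tfrac12\tilde\mu+\beta\big|_\phi(U_k)\\
&\qquad+\int_J\Big(\phi\big(|I^-\setminus I^+|\,e,0\big)+\phi\big(-|I^+\setminus I^-|\,e,0\big)\Big)\,d\h^{n-2},\\
|\mu|_\phi(U_k)&=|\tilde\mu|_\phi(U_k)+\int_J\phi\big((|I^-|-|I^+|)\,e,0\big)\,d\h^{n-2}.
\end{align*}

\smallskip\noindent\textbf{Step 4.} \emph{Comparison.}
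By subadditivity, the absolutely continuous, jump and Cantor parts of the first expression each dominate the corresponding part of the second. So equality must be checked for each part separately.

The absolutely continuous parts agree if and only if the pair $(-\frac12\nabla v\pm\nabla b,1)$ is additive a.e.\ on $U_k$. By Lemma \ref{lem:convex}, this is ii) on $U_k$.

Opposite nonzero vectors are not additive. So the jump parts agree if and only if, $\h^{n-2}$-a.e.\ on $J$, one of the intervals $I^\pm$ contains the other. Their midpoints differ by $[b]$ and their lengths by $[v]$, so this means $2[b]\le[v]$. On $U_k\setminus J$ both jumps vanish. This is iii) on $U_k$.

Any part of $D^c(1_{\Sigma_k}b)$ singular with respect to $\gamma$ contributes a positive amount to the first expression only. So the Cantor parts agree if and only if
\begin{equation}\label{eq:cantor}
D^c(1_{\Sigma_k}b)=g\gamma\ \text{ on }U_k,\qquad\text{with the pair }(h\pm g,0)\text{ additive $\gamma$-a.e.\ on }U_k .
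\end{equation}
By locality, $g$ can be taken independent of $k$. To compare with iv), let $f=\tau_Mb_\delta$ and $A=\{v>\delta\}^{(1)}\cap\{|b|<M\}^{(1)}$. The measure $D^cf$ is concentrated on $\{0<|\tilde f|<M\}\subset A$, and it equals $D^c(1_{\Sigma_k}b)$ on $A\cap U_k$ by locality. The sets $U_k$ cover $A$ up to an $\h^{n-2}$-null set, and $U_k\subset A$ when $\delta\le\delta_k$ and $M\ge M_k$. With Lemma \ref{lem:convex}, this shows that \eqref{eq:cantor} holds for all $k$ if and only if iv) holds.
\end{proof}

\section{Two examples}\label{sec:ex}

\begin{example}[$\Ex$ cannot be replaced by $\overline{\V}$]\label{ex:closure}
In $\R^3$ let
\[
K=K^s=\{x:\ x_2^2+x_3^2<1,\ |x_1|+|x_3|<1\},\qquad\text{so that}\qquad\phi(y_1,0,y_3)=\max\{|y_1|,|y_3|\}.
\]
The set $\V$ contains the four vectors $(\pm1,0,\pm1)/\sqrt2$, and also $(0,\cos s,\sin s)$ whenever $|\sin s|<1$. Hence $\overline{\V}$ contains $\pm e_2$ and $\pm e_3$. However $e_3\notin\Ex$, since $\phi(s,0,1)=1$ for $|s|\le1$.

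Let $v(z)=2\min\{1,3-|z_1|\}$ on $\Omega=(-3,3)\times(0,1)$, and $v=0$ elsewhere. Then $F[v]$ is a hexagonal prism whose normals are $\pm e_2$, $\pm e_3$ and $(\pm1,0,\pm1)/\sqrt2$. All of them lie in $\overline{\V}$. Now let
\[
E=\{(z,t):|t-b(z)|<v(z)/2\},\qquad b(z)=\max\{1-|z_1|,0\}.
\]
Above $(-1,1)\times(0,1)$, the horizontal top and bottom of $F[v]$ are replaced by faces of slope $\pm1$. Their cost per unit of projected area is $\phi(\pm1,0,\pm1)=1=\phi(\pm e_3)$. The other faces keep their normals and areas. Thus $P_{K^s}(E)=P_{K^s}(F[v])$, while $P(E)>P(F[v])$. So $\M_{K^s}(v)\not\subset\M(v)$, and (RAS) fails.

On the other hand, (RS) holds whenever $v$ is Lipschitz and positive on a bounded connected open set and vanishes outside it \cite[Theorem 1.3]{CCF}. So (RS) holds here, and both conclusions of \cite[Proposition 1.16 and Corollary 1.17]{P1} fail. The error is in \cite[Lemma 7.2]{P1}: a limit of exposed points need not be extreme.
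\end{example}

\begin{example}[Sections of extremals need not be segments]\label{ex:two}
In $\R^2$ let $K=K^s=\{|x_1|+|x_2|<1\}$, so that $\phi(y)=\max\{|y_1|,|y_2|\}$. Let $E=K\cup(K+3e_2)$. Then $F[v]$ is the rhombus with vertices $(\pm1,0)$ and $(0,\pm2)$, and
\[
P_{K^s}(E)=8\,\phi(1,1)=8=4\,\phi(2,1)=P_{K^s}(F[v]).
\]
Thus $E\in\M_{K^s}(v)$, although every nonempty section of $E$ consists of two separated segments.
\end{example}

\end{document}
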